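\documentclass{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\Int}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\hgt}{\mathsf{ht}}
\newcommand{\cost}{\mathsf{cost}}

\title{Removing the Stack from Visibly Pushdown Automata over Groups, with and without Registers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
A subset of a finitely generated group can be specified by the language of all words that represent its elements. Ciobanu and Turaev conjectured that this language is regular whenever it is visibly pushdown. In this paper, we prove their conjecture and show that the stack can be removed without adding a state. We then consider nondeterministic visibly pushdown automata with integer registers, whose final values are tested by a Presburger formula. We show that they specify exactly the pre-images of semilinear subsets of virtually abelian quotients. Both the stack and the nondeterminism can therefore be removed. In particular, such an automaton accepts the word problem, or the co-word problem, of a group only if the group is virtually abelian. As an application, equations over free groups are decidable with visibly pushdown constraints of this kind, whereas a single register makes them undecidable.
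\end{abstract}

\section{Introduction}\label{sec:intro}

Every subset $S$ of a finitely generated group determines a formal language, its \emph{pre-image}, which consists of all words over the generators that evaluate into $S$. The best-known case is $S=\{1\}$, the word problem. It is regular exactly for finite groups~\cite{Ani71} and context-free exactly for virtually free groups~\cite{MS83}. Pre-images of other subsets have been studied in, e.g.,~\cite{Her91,CN25}. They are natural constraints for equations over groups, since membership does not depend on how an element is written.

Visibly pushdown languages~\cite{AM04} lie between the regular and the context-free languages, and they retain the Boolean closure properties of the former. Ciobanu and Turaev~\cite{CT26} asked which subsets of groups they can describe. They conjectured that, in every group, a subset with a visibly pushdown pre-image is \emph{recognisable}, i.e., has a regular pre-image~\cite[Conjecture~1]{CT26}. They confirmed this for finite subsets, for finitely generated subgroups of free groups, for well-matched pre-images, and for all partitions of the alphabet that they call non-symmetric. In the remaining case the inverse of every call is a return. A stack should be most useful there, as its height follows the movement of the word in the group.

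A second way to extend finite automata is to add integer registers that are inspected only at the end of a run. This gives Parikh automata~\cite{KR03}, also known as blind counter automata. Elder, Kambites and Ostheimer~\cite{EKO08} proved that they accept the word problems of exactly the virtually abelian groups. Their proof uses Gromov's theorem, and Yuyama~\cite{Yuy23} later gave a combinatorial one. The two extensions can be combined~\cite{DFT19}. This leads to the following problem: \emph{determine the subsets of groups whose pre-images are accepted by visibly pushdown automata, with or without registers}.

Registers make the problem considerably harder, for two reasons. First, we deal with arbitrary subsets. For the word problem, all accepted words have the same value, which ties the cycles of the automaton to the group. An accepted word for the co-word problem may have any value but one. Second, the automata cannot in general be determinised, and a run may guess one stack level and treat it differently from all others.

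\smallskip
\noindent\emph{Contribution.} We solve the problem in both cases. Without registers, a short argument proves the conjecture of~\cite{CT26} and yields a finite automaton on the original set of states (Theorem~\ref{thm:vpa}). With registers, we show that membership in $S$ depends only on the image in a virtually abelian quotient (Theorem~\ref{thm:main}), and we derive an exact characterisation (Theorem~\ref{thm:char}). To the best of our knowledge, these two results are new even for automata without a stack. They extend the characterisation of virtually abelian groups in~\cite{EKO08} from the word problem to all subsets.

The proof never examines the acceptance condition. We pad an accepted word with factors of value $1$, so that any accepting run contains many loops that can be deleted or repeated. These loops let us pay for the insertion of a commutator, leaving the final register values unchanged. The use of closed paths to find a finite-index subgroup is in the spirit of~\cite{EO04,EKO08,Yuy23}.

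Section~\ref{sec:prel} fixes the notation and Section~\ref{sec:sets} states the results. Section~\ref{sec:proof} proves the first two theorems. Section~\ref{sec:app} derives the characterisation and treats equations over free groups, and Section~\ref{sec:conc} concludes. Two auxiliary proofs are given in the appendix.

\section{Preliminaries}\label{sec:prel}

A subset of $\Int^k$ is \emph{semilinear} if it is definable in Presburger arithmetic.

\smallskip
\noindent\emph{Groups and words.}
Throughout, $\Sigma$ is a finite alphabet with an involution $a\mapsto a^{-1}$, $G$ is a group, and $\pi:\Sigma^*\to G$ is a surjective monoid morphism with $\pi(a^{-1})=\pi(a)^{-1}$. The inverse of a word $a_1\cdots a_m$ is $a_m^{-1}\cdots a_1^{-1}$. We write $[H,H]$ for the commutator subgroup of $H$, and $G_m$ for the intersection of all subgroups of $G$ of index at most $m$. As $G$ is finitely generated, there are finitely many such subgroups. Hence $G_m$ is a normal subgroup of finite index.

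Let $V$ be a finitely generated virtually abelian group. It has a normal subgroup $Z\cong\Int^r$ of finite index. Let $T\ni 1$ be a set of coset representatives. A set $X\subseteq V$ is \emph{semilinear} if, for some such $Z$ and $T$, the set $\{z\in Z\mid zf\in X\}$ is semilinear for every $f\in T$.

\smallskip
\noindent\emph{Visibly pushdown alphabets.}
The alphabet is partitioned into calls $\Sigma_c$, internal letters $\Sigma_i$ and returns $\Sigma_r$. These have \emph{height} $1$, $0$ and $-1$ respectively, and the height $\hgt(w)$ of a word is the sum over its letters. A word is \emph{well-matched} if it has height $0$ and no prefix of negative height. The partition is \emph{balanced} if $\hgt(a^{-1})=-\hgt(a)$ for all $a\in\Sigma$.

\smallskip
\noindent\emph{Automata models.}
A \emph{visibly pushdown Parikh automaton} (VPPA) with $k\ge 0$ registers is a tuple $\cA=(Q,\Gamma,I,\delta,(C_q)_{q\in Q})$. Here $Q$ is a finite set of states, $\Gamma$ is a finite stack alphabet, $I\subseteq Q$ is the set of initial states, $\delta$ is a finite set of transitions, and each $C_q\subseteq\Int^k$ is semilinear. A transition reads one letter, moves from a state to a state, and carries a vector in $\Int^k$. Its stack action depends on the letter.
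\begin{itemize}
\item On a call, it pushes a specified symbol of $\Gamma$.
\item On an internal letter, it ignores the stack.
\item On a return, it either pops a specified symbol, or requires the stack to be empty and leaves it empty.
\end{itemize}
For a run $\rho$, we write $\cost(\rho)$ for the sum of the vectors on its transitions. The \emph{label} $\pi(\rho)$ is the value in $G$ of the word that $\rho$ reads. A run is \emph{accepting} if it starts in $I$ with the empty stack and ends in a state $q$ with $\cost(\rho)\in C_q$. The final stack content is irrelevant. Determinism is defined as usual.

For $k=0$ we obtain the \emph{visibly pushdown automata} (VPA). If all letters are internal, we obtain the \emph{Parikh automata} (PA). A \emph{generalised} VPPA is one in which the sets $C_q$ are arbitrary subsets of $\Int^k$.

\section{Subsets of Groups Specified by Automata}\label{sec:sets}

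For $S\subseteq G$, let $L_S=\pi^{-1}(S)$ and
\[
N_S=\{x\in G\mid \text{for all } g,g'\in G:\ gxg'\in S\iff gg'\in S\}.
\]
This is a normal subgroup of $G$, and $S$ is a union of its cosets. The set $S$ is \emph{recognisable} if $N_S$ has finite index or, equivalently, if $L_S$ is regular.

\begin{example}\label{ex:exp}
Let $G$ be a free group and $a$ one of its free generators. Let $E_a$ be the set of elements in which $a$ has exponent sum $0$. Then $L_{E_a}$ is accepted by a deterministic PA with one state and one register, and also by a deterministic pushdown automaton. Since $G/N_{E_a}\cong\Int$, the set $E_a$ is not recognisable.
\end{example}

The first result settles the conjecture of Ciobanu and Turaev.

\begin{theorem}\label{thm:vpa}
If $L_S$ is accepted by a VPA $\cA$, then $S$ is recognisable. Moreover, one can compute from $\cA$ a finite automaton for $L_S$ that has the same states as $\cA$ and is deterministic if $\cA$ is.
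\end{theorem}

Example~\ref{ex:exp} shows that registers can produce infinite abelian quotients. Up to finite index they produce nothing else, whatever the acceptance condition.

\begin{theorem}\label{thm:main}
If $L_S$ is accepted by a generalised VPPA with $n$ states, then $[G_{n^2},G_{n^2}]\subseteq N_S$. In particular, $G/N_S$ is virtually abelian.
\end{theorem}

\begin{theorem}\label{thm:char}
The following are equivalent for $S\subseteq G$.
\begin{enumerate}
\item[(1)] $L_S$ is accepted by a VPPA, for some partition of $\Sigma$.
\item[(2)] $S=\varphi^{-1}(X)$ for a homomorphism $\varphi$ from $G$ onto a virtually abelian group and a semilinear subset $X$ of that group.
\item[(3)] $L_S$ is accepted by a deterministic PA.
\end{enumerate}
\end{theorem}

\begin{remark}
All three theorems fail for ordinary pushdown automata, as the word problem of a free group of rank two shows. The group $\Int\wr\Int$ is another instructive case. Its co-word problem is context-free~\cite{HRRT05}, and it is tempting to let a visible stack track the position of the lamplighter while a register counts at one guessed lamp. By Theorem~\ref{thm:main}, no construction of this kind can succeed.
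\end{remark}

\section{Removing the Stack}\label{sec:proof}

We first treat automata without registers (Section~\ref{sec:noreg}). We then introduce the parts of a run that can be deleted or repeated (Section~\ref{sec:loops}), and use them to prove Theorem~\ref{thm:main} (Section~\ref{sec:steps}).

\subsection{Automata without Registers}\label{sec:noreg}

We prove Theorem~\ref{thm:vpa}. Let $\cA$ have $n$ states. If there is no return letter, the stack is never inspected and can simply be dropped. Otherwise fix a return $r$, and let
\[
M=(\Sigma_i\cup\Sigma_r\cup\Sigma_c\Sigma_r)^*.
\]
Every run on a word of $M$ that starts with the empty stack also ends with it.

The group $G$ acts on the right on the set $O=\{g^{-1}S\mid g\in G\}$ by $Y\cdot x=x^{-1}Y$. The kernel of this action is $N_S$. Consider the subset
\[
O_M=\{\pi(w)^{-1}S\mid w\in M\}.
\]
We have $\pi(w)^{-1}S=\{\pi(v)\mid wv\in L_S\}$. For $w\in M$, this set is determined by the set of states that $\cA$ can reach on $w$. Hence $|O_M|\le 2^n$.

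Since $M$ is a monoid, every element of $\pi(M)$ maps $O_M$ into itself. It does so injectively, and $O_M$ is finite, so it permutes $O_M$. Thus the subgroup generated by $\pi(M)$ preserves $O_M$. This subgroup contains the values of all internal letters and all returns. It also contains $\pi(c)=\pi(cr)\pi(r)^{-1}$ for every call $c$, so it equals $G$. As $S\in O_M$, we get $O=O_M$. Therefore $N_S$ has finite index, and $S$ is recognisable.

For the construction, put $m=(2^n)!$. Then $\pi(r)^m$ acts trivially on $O$, so it belongs to $N_S$. Let $\theta$ be the morphism that maps each call $c$ to $cr^m$ and fixes all other letters. For every word $w$, we have $\theta(w)\in M$, and $w\in L_S$ if and only if $\theta(w)\in L_S$. The required automaton has the initial and final states of $\cA$. It has an $a$-transition from $p$ to $q$ whenever $\cA$, started in $p$ with the empty stack, can reach $q$ on $\theta(a)$. \qed

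\subsection{Loops and Patterns}\label{sec:loops}

Let $\cA$ be a generalised VPPA with $n$ states over a balanced partition. Let $t$ be a fixed call, or the empty word if there are no calls. We also write $t$ for its value in $G$. Define
\[
K=\{\pi(w)\mid w\text{ is well-matched}\},\qquad K_\infty=\bigcup_{e\ge0}t^{-e}Kt^{e}.
\]
Since the partition is balanced, the inverse of a well-matched word is well-matched. So $K$ is a subgroup of $G$. Moreover $tKt^{-1}\subseteq K$, so the union is increasing, and $K_\infty$ is a subgroup normalised by $t$. The group $K$ contains the value of every internal letter, and that of $ct^{-1}$ for every call $c$. The returns are the inverses of the calls. Hence
\begin{equation}\label{eq:K}
K_\infty\text{ is normal in }G,\qquad G=K_\infty\langle t\rangle,\qquad [G,G]\subseteq K_\infty .
\end{equation}

A run on a well-matched word neither reads nor changes the stack that was present at its start. We may thus speak of such a run without specifying that stack.

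\begin{definition}[Loops]
A \emph{loop at $q$} is a run from $q$ to $q$ on a well-matched, possibly empty, word. It \emph{visits} a set $F\subseteq K$ if every $f\in F$ is the label of a prefix of the loop that reads a well-matched word.
\end{definition}

We shall repeatedly use the following fact. If a factor of a run is a loop at $q$, then replacing it by any other loop at $q$ gives a run with the same final state. If the original run is a loop, so is the new one.

\begin{definition}[Patterns]
Let $\rho$ be a run on a well-matched word. A \emph{pattern} of $\rho$ is a tuple $(q,j,d,\alpha,\lambda,\beta)$, with $0\le j\le n$ and $1\le d\le n$, for which there is a factorisation $\rho=\rho'\alpha\lambda\beta\rho''$ such that
\begin{itemize}
\item $\lambda$ and $\alpha\lambda\beta$ are loops at $q$, both with label $1$, and
\item $\pi(\rho')=t^j$ and $\pi(\alpha)=t^d$.
\end{itemize}
\end{definition}

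In a pattern, $\pi(\beta)=t^{-d}$. For every loop $\mu$ at $q$, the run $\alpha\mu\beta$ is a loop at $q$ with label $t^d\pi(\mu)t^{-d}$. Patterns can be forced by a suitable choice of the input.

\begin{proposition}\label{prop:pattern}
For every finite $F\subseteq K$ there is a well-matched word $z$ with $\pi(z)=1$ such that every run on $z$ has a pattern $(q,j,d,\alpha,\lambda,\beta)$ in which $\lambda$ visits $F$.
\end{proposition}

The proof of Proposition~\ref{prop:pattern} is in Appendix~\ref{app:pattern}.

\subsection{Automata with Registers}\label{sec:steps}

Let $\cA$ be a generalised VPPA with $n$ states and $k$ registers that accepts $L_S$. Put $D=[G_{n^2},G_{n^2}]$, a normal subgroup of $G$. We prove $D\subseteq N_S$ in five steps.

\smallskip
\noindent{\bf Step I: Reducing to a balanced partition.}

This step adapts the padding argument of~\cite{CT26}. If the partition is not balanced, some word $\tau=aa^{-1}$ has nonzero height.
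\begin{itemize}
\item If $\hgt(\tau)>0$, then $\tau$ contains a call and no return. Put $\theta(b)=\tau b$ for each letter $b$. A run on $\theta(b)$ does not depend on the stack present at its start.
\item If $\hgt(\tau)<0$, then $\tau$ contains a return and no call. Put $\theta(b)=b\tau$. A run on $\theta(b)$ that starts with the empty stack also ends with it.
\end{itemize}
Build an automaton with the same states, initial states and sets $C_q$, in which all letters are internal. For every run of $\cA$ on $\theta(b)$ from the empty stack, give it a $b$-transition with the same end states and the same cost. It accepts $w$ if and only if $\cA$ accepts $\theta(w)$. As $\pi(\theta(w))=\pi(w)$, it accepts $L_S$.

We may therefore assume that the partition is balanced, and we use the notation of Section~\ref{sec:loops}.

\smallskip
\noindent{\bf Step II: Collecting patterns in accepting runs.}

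Fix words $u,v$ with $uv\in L_S$. The objects constructed in Steps II--IV depend on $u$ and $v$.

Choose finite sets $F_1\subseteq F_2\subseteq\cdots$ with union $K$. Let $z_i$ be the word that Proposition~\ref{prop:pattern} provides for $F_i$. Let $\Pi_i$ be the set of those patterns of runs on $z_i$ whose inner loop $\lambda$ visits $F_i$. It is finite, and it is nonempty because $uz_iv$ is accepted. For each $s\ge1$, the word
\[
u\; z_1^{\,s|\Pi_1|}\; z_2^{\,s|\Pi_2|}\cdots z_s^{\,s|\Pi_s|}\; v
\]
has the same value as $uv$. Fix an accepting run $\rho_s$ on it, and call the parts of $\rho_s$ that read the displayed copies of the $z_i$ its \emph{blocks}. For every $i\le s$, some $p_{s,i}\in\Pi_i$ is a pattern of at least $s$ of the blocks that read $z_i$.

Since each $\Pi_i$ is finite, K\"onig's lemma gives patterns
\[
p_i=(q_i,j_i,d_i,\alpha_i,\lambda_i,\beta_i)\in\Pi_i\qquad(i\ge1)
\]
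such that, for every $r$, infinitely many $s$ satisfy $p_{s,i}=p_i$ for all $i\le r$. Choose a triple $(q,j,d)$ that equals $(q_i,j_i,d_i)$ for infinitely many $i$, and call these indices \emph{good}. Finally, let $\Lambda$ be the subgroup of $\Int^k$ generated by all vectors $\cost(\lambda_i)$ and $\cost(\alpha_i\beta_i)$, for $i\ge1$.

\smallskip
\noindent{\bf Step III: Inserting a loop without changing the cost.}

\begin{proposition}\label{prop:insert}
If $\mu$ is a loop at $q$ with $\cost(\mu)\in\Lambda$, then
\[
\pi(u)\,t^{j}\pi(\mu)t^{-j}\,\pi(v)\in S .
\]
\end{proposition}

\begin{proof}
For suitable integers $a_i$ and $b_i$, we have
\[
-\cost(\mu)=\sum_{i\le r}\bigl(a_i\,\cost(\lambda_i)+b_i\,\cost(\alpha_i\beta_i)\bigr).
\]
Take $r$ large enough that some index $i_0\le r$ is good. Choose $s\ge r$ with $s>\sum_i(|a_i|+|b_i|)$ and $p_{s,i}=p_i$ for all $i\le r$.

In a block of $\rho_s$ with pattern $p_i$, we can replace the loop $\alpha_i\lambda_i\beta_i$ by any of
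\[
\alpha_i\lambda_i\lambda_i\beta_i,\qquad
\alpha_i\beta_i,\qquad
\alpha_i\alpha_i\lambda_i\beta_i\beta_i,\qquad
\lambda_i .
\]
All four are loops at $q_i$ with label $1$, so the block keeps its label $1$. The first two change the cost by $\pm\cost(\lambda_i)$, and the last two by $\pm\cost(\alpha_i\beta_i)$. Using $|a_i|+|b_i|$ distinct blocks for each $i\le r$, we change the total cost by $-\cost(\mu)$.

At least one block with pattern $p_{i_0}$ is still untouched. In it, we insert $\mu$ immediately before $\alpha_{i_0}$. This block now has label $t^j\pi(\mu)t^{-j}$, and the total cost returns to its original value. The final state has not changed either, so the new run is accepting. Its label is $\pi(u)t^j\pi(\mu)t^{-j}\pi(v)$. \qed
\end{proof}

\noindent{\bf Step IV: Finding commutators among the loops.}

Let $A=\Int^k/\Lambda$. Consider the submonoid
\[
\cM=\{(\pi(\mu),\ \cost(\mu)+\Lambda)\mid \mu\text{ is a loop at }q\}
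\]
of the group $G\times A$. Let $P$ consist of the elements of $\cM$ whose inverses also lie in $\cM$. Then $P$ is a group. Let $H\subseteq K$ be its projection to $G$, and put $\sigma=(t^d,0)$.

\begin{proposition}\label{prop:index}
We have $\sigma P\sigma^{-1}\subseteq P$, and $H$ has index at most $n$ in $K$.
\end{proposition}

\begin{proof}
Let $i$ be good and let $\mu$ be a loop at $q$. The loop $\alpha_i\mu\beta_i$ has label $t^d\pi(\mu)t^{-d}$, and its cost is congruent to $\cost(\mu)$ modulo $\Lambda$. Hence $\sigma\cM\sigma^{-1}\subseteq\cM$, and the first claim follows.

Take any $n+1$ distinct elements of $K$, and a good index $i$ such that $F_i$ contains them. Each of them labels a prefix of $\lambda_i$ that reads a well-matched word. Two of these prefixes end in the same state. So $\lambda_i=\mu_1\mu_2=\mu_1'\mu_2'$, where all four factors read well-matched words, $\mu_1$ and $\mu_1'$ end in the same state, and their labels $f$ and $f'$ are two different elements among those chosen.

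Now $\mu_1\mu_2'$ and $\mu_1'\mu_2$ are loops at $q$. Their labels are $ff'^{-1}$ and $f'f^{-1}$, and their costs add up to $2\,\cost(\lambda_i)\in\Lambda$. They therefore give mutually inverse elements of $\cM$, and $ff'^{-1}\in H$. Thus $H$ has at most $n$ right cosets in $K$. \qed
\end{proof}

A loop cannot descend below the stack level at which it starts. For this reason we only obtain the elements of $D$ that lie sufficiently high.

\begin{proposition}\label{prop:comm}
If $x\in D\cap t^{n^2}Kt^{-n^2}$, then $x$ is the label of a loop at $q$ whose cost lies in $\Lambda$.
\end{proposition}

\begin{proof}
We show that $(x,0)\in P$. By Proposition~\ref{prop:index}, the unions
\[
P_\infty=\bigcup_{e\ge0}\sigma^{-e}P\sigma^{e},\qquad
H_\infty=\bigcup_{e\ge0}t^{-de}Ht^{de}
\]
are increasing. They are thus subgroups, normalised by $\sigma$ and by $t^d$ respectively. Put $\widehat P=P_\infty\langle\sigma\rangle$ and $\widehat H=H_\infty\langle t^d\rangle$. Then $\widehat H$ is the projection of $\widehat P$ to $G$.

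\emph{The element $(x,0)$ lies in $P_\infty$.} Any $n+1$ elements of $K_\infty$ lie in a common group $t^{-de}Kt^{de}$, in which $t^{-de}Ht^{de}$ has index at most $n$. So $H_\infty$ has index at most $n$ in $K_\infty$. By~\eqref{eq:K}, $G$ is the union of the sets $\langle t^d\rangle K_\infty t^e$ for $0\le e<d$. Hence $\widehat H$ has index at most $nd\le n^2$ in $G$. It follows that $G_{n^2}\subseteq\widehat H$, and so $x\in[\widehat H,\widehat H]$.

Since $A$ is abelian, $[\widehat P,\widehat P]=[\widehat H,\widehat H]\times\{0\}$. Since $\widehat P/P_\infty$ is cyclic, this commutator subgroup is contained in $P_\infty$. Thus $(x,0)\in P_\infty$, and in particular $x\in H_\infty$.

\emph{The element $x$ lies in $H$.} The groups $H_e=K\cap t^{-de}Ht^{de}$ form an increasing chain in $K$, with $H_0=H$ and
\[
H_{e+1}=\{y\in K\mid t^dyt^{-d}\in H_e\}.
\]
So the chain is constant as soon as two consecutive members agree. As $H$ has index at most $n$, there are fewer than $n$ strict inclusions. Hence $K\cap H_\infty=H_n$.

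Because $dn\le n^2$, the element $y=t^{-dn}xt^{dn}$ lies in $K$. It also lies in $H_\infty$. Therefore $y\in H_n$, which means that $x\in H$.

\emph{The element $(x,0)$ lies in $P$.} We now know that $(x,a)\in P$ for some $a\in A$. Then $(1,a)=(x,a)(x,0)^{-1}$ belongs to $P_\infty$, hence to a conjugate of $P$. It is central in $G\times A$, so it belongs to $P$ itself. Consequently $(x,0)\in P$. \qed
\end{proof}

\noindent{\bf Step V: Shifting the context.}

Let $x\in D$, and let $g,g'\in G$ satisfy $gg'\in S$. By~\eqref{eq:K}, we have $x\in K_\infty$. We can therefore choose $J$ such that
\[
t^{J}xt^{-J}\in t^{n^2+n}Kt^{-n^2-n}.
\]
Choose words $u,v$ with $\pi(u)=gt^{-J}$ and $\pi(v)=t^{J}g'$. Then $uv\in L_S$, and Step~II provides $q$, $j$, $d$ and $\Lambda$ for this pair.

Put $x'=t^{J-j}xt^{j-J}$. It lies in $D$ because $D$ is normal, and in $t^{n^2}Kt^{-n^2}$ because $j\le n$. Propositions~\ref{prop:comm} and~\ref{prop:insert} give
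\[
gxg'=\pi(u)\,t^{j}x't^{-j}\,\pi(v)\in S .
\]
The converse implication follows by applying the same argument to $x^{-1}$ and the pair $(gx,g')$. Hence $x\in N_S$, and $D\subseteq N_S$.

The image of $G_{n^2}$ in $G/N_S$ is thus an abelian subgroup of finite index. This proves Theorem~\ref{thm:main}. \qed

\begin{remark}
The proof uses no property of $\Int^k$ other than its being an abelian group. Theorem~\ref{thm:main} therefore also holds for registers over any abelian group, for instance for multiplicative registers over the nonzero rationals.
\end{remark}

\section{Applications}\label{sec:app}

We derive the characterisation in Section~\ref{sec:char} and turn to equations in Section~\ref{sec:eq}.

\subsection{The Characterisation}\label{sec:char}

Semilinearity of the acceptance condition is needed only for the next statement, which is proved in Appendix~\ref{app:semi}.

\begin{proposition}\label{prop:semi}
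If $L_S$ is accepted by a VPPA and $G/N_S$ is virtually abelian, then the image of $S$ in $G/N_S$ is semilinear.
\end{proposition}

\begin{proof}[of Theorem~\ref{thm:char}]
Theorem~\ref{thm:main} and Proposition~\ref{prop:semi} show that (1) implies (2). Clearly (3) implies (1).

Assume (2), and let $Z\cong\Int^r$ and $T$ witness that $X$ is semilinear. Take $T$ as the set of states, with initial state $1$. For $f\in T$ and $a\in\Sigma$, write $f\,\varphi(\pi(a))=zf'$ with $z\in Z$ and $f'\in T$, and add an $a$-transition from $f$ to $f'$ of cost $z$. By induction on $w$, if the run on $w$ ends in $f$ with cost $z$, then $\varphi(\pi(w))=zf$. With $C_f=\{z\mid zf\in X\}$, this deterministic PA accepts $L_S$. \qed
\end{proof}

If $S$ is $\{1\}$ or its complement, then $N_S$ is trivial. This gives the following.

\begin{corollary}
For a finitely generated group $G$, the following are equivalent: its word problem is accepted by a VPPA; its co-word problem is accepted by a VPPA; $G$ is virtually abelian.
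\end{corollary}

\subsection{Equations over Free Groups}\label{sec:eq}

Let $G$ be a free group of finite rank at least two. We consider finite systems of equations over $G$ with constraints of the form $x\in S$. Each set $S$ is given by an automaton that is promised to accept $L_S$.

Ciobanu and Turaev observed that their conjecture would make this problem decidable for VPAs. They asked whether it would then also be decidable for deterministic pushdown automata~\cite[Question~2]{CT26}. The first part of the next result completes their observation, and the second answers the question negatively. The second part uses a known encoding of multiplication, which goes back to B\"uchi and Senger~\cite{BS88} and was developed for groups by Ciobanu and Garreta~\cite{CG24}.

\begin{corollary}
Satisfiability is decidable if the constraints are given by VPAs. It is undecidable if they are given by deterministic PAs with one register, or by deterministic pushdown automata.
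\end{corollary}

\begin{proof}
Theorem~\ref{thm:vpa} effectively replaces each VPA by a finite automaton. Satisfiability of equations over a free group with constraints given by finite automata is decidable~\cite{DGH05}.

For the second part, let $a,b$ be distinct free generators. We use only the sets $E_a$ and $E_b$ of Example~\ref{ex:exp}. A constraint on a product is expressed with a fresh variable. Recall that, in a free group, the centraliser of a nontrivial element that is not a proper power is generated by that element.

Represent the integer $m$ by $a^m$. These elements are the solutions of $xa=ax$, and addition of integers is multiplication in $G$. For $x_i=a^{m_i}$, $i=1,2,3$, consider the system
\[
y\,ab=ab\,y,\quad z\,x_1b=x_1b\,z,\quad
yx_2^{-1}\in E_a,\quad zy^{-1}\in E_b,\quad zx_3^{-1}\in E_a .
\]
Neither $ab$ nor $x_1b$ is a proper power, since $b$ has exponent sum $1$ in both. So the equations say that $y=(ab)^e$ and $z=(a^{m_1}b)^{e'}$ for some integers $e,e'$. The constraints say that $e=m_2$, $e'=e$ and $m_1e'=m_3$. The system is therefore solvable exactly when $m_1m_2=m_3$. Solvability of polynomial equations over $\Int$, which is undecidable~\cite{Mat70}, thus reduces to our problem. \qed
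\end{proof}

\section{Conclusion}\label{sec:conc}

We have shown that a visible stack does not help to specify a subset of a group through its full pre-image. Without registers, the subsets obtained are the recognisable ones, as Ciobanu and Turaev conjectured. With registers, they are the pre-images of semilinear subsets of virtually abelian quotients, and a deterministic automaton without a stack suffices. Our construction preserves the number of states in the first case. In the second case we have not bounded the size of the deterministic automaton, and we leave this question open.

\appendix

\section{Proof of Proposition~\ref{prop:pattern}}\label{app:pattern}

For each $f\in F$, choose a well-matched word $w_f$ with value $f$. Let $y$ be the concatenation of the words $w_fw_f^{-1}$, in any order. Then $y$ is well-matched, has value $1$, and has a well-matched prefix of value $f$ for every $f\in F$. Define
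\[
b_0=y,\qquad b_{\ell+1}=y\;t\;b_\ell^{\,n}\;t^{-1}\quad(0\le\ell<n),\qquad z=b_n^{\,n}.
\]
All these words are well-matched and have value $1$.

Consider a run on $b_\ell^{\,n}$. It has $n+1$ positions at the boundaries of the copies of $b_\ell$, and two of them carry the same state. So the run contains a loop that reads a positive power of $b_\ell$ and is preceded by a run on a power of $b_\ell$.

Now let $\rho$ be a run on $z$. The observation gives a loop $\nu_n$ in $\rho$. Suppose that $\nu_\ell$ has been chosen, with $\ell\ge1$. It begins with a run on $yt$, followed by a run on $b_{\ell-1}^{\,n}$. Apply the observation to the latter run to choose $\nu_{\ell-1}$.

This yields nested loops $\nu_n,\ldots,\nu_0$, all with label $1$. The part of $\rho$ before $\nu_n$ has label $1$, and the part of $\nu_\ell$ before $\nu_{\ell-1}$ has label $t$.

Two of these $n+1$ loops, say $\nu_\ell$ and $\nu_{\ell'}$ with $\ell>\ell'$, are at the same state $q$. Write $\nu_\ell=\alpha\,\nu_{\ell'}\,\beta$. Then $\pi(\alpha)=t^{\ell-\ell'}$, and the part of $\rho$ before $\alpha$ has label $t^{n-\ell}$. Hence $(q,\,n-\ell,\,\ell-\ell',\,\alpha,\,\nu_{\ell'},\,\beta)$ is a pattern of $\rho$. The word read by $\nu_{\ell'}$ begins with $y$, so $\nu_{\ell'}$ visits $F$. \qed

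\section{Proof of Proposition~\ref{prop:semi}}\label{app:semi}

Let $\cA$ be a VPPA for $L_S$, and let $X$ be the image of $S$ in $V=G/N_S$. Choose a normal subgroup $Z\cong\Int^r$ of finite index in $V$, and a set $T\ni1$ of coset representatives. Let $e_1,\ldots,e_r$ be words that represent a basis of $Z$, and let $w_f$ represent $f\in T$. As $S$ is a union of cosets of $N_S$, for every $m=(m_1,\ldots,m_r)\in\Int^r$ we have
\[
mf\in X\iff e_1^{m_1}\cdots e_r^{m_r}\,w_f\in L_S .
\]

Fix $f\in T$ and a state $q$. Consider the runs of $\cA$ that start in an initial state with the empty stack, read a word $e_1^{m_1}\cdots e_r^{m_r}w_f$, and end in $q$. Write such a run as a word over $\delta$, and insert a marker $\#_i^{+}$ or $\#_i^{-}$ before each displayed copy of $e_i$ or $e_i^{-1}$, respectively.

The marked runs form a context-free language: a pushdown automaton checks the shape of the word in its finite control and simulates the stack of $\cA$. By Parikh's theorem~\cite{Par66}, the vectors that count the letters of the words of a context-free language form a semilinear set.

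Both $m$ and the cost of the run are linear functions of these counts. Requiring the cost to lie in $C_q$, projecting to $m$, and taking the union over $q$ all preserve semilinearity. Hence $\{m\mid mf\in X\}$ is semilinear for every $f\in T$. \qed

\end{document}
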